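# Calabi quasi-morphisms from the Hahn–Banach theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ostrover's theorems on Calabi quasi-morphisms for non-monotone symplectic manifolds. The identity map of a Floer complex is a cycle of action zero, and this bounds the spectral invariant of the fundamental class from below on products of commutators. The Hahn–Banach theorem then gives a quasi-morphism below that invariant, and every such quasi-morphism is, after scaling, Calabi and Lipschitz. The proof uses no idempotents, no duality formula for spectral invariants, no non-Archimedean analysis and no Seidel representation.

## 1. Introduction

Let $(M^{2n},\omega)$ be closed, connected and strongly semi-positive. The last condition means that $2-n\le c_1(A)<0$ implies $\omega(A)\le0$ for $A\in\pi_2(M)$; it is automatic in dimension four. Put $G=\widetilde{\mathrm{Ham}}(M)$ and $V=\int_M\omega^n$. A Hamiltonian $H$ has a flow $\phi_H^t$, which defines an element $\phi_H\in G$, and a mean
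$$\langle H\rangle=\frac1V\int_0^1\!\int_M H_t\,\omega^n\,dt .$$

A map $r:G\to\mathbb R$ is a *homogeneous quasi-morphism* if $r(fg)-r(f)-r(g)$ is bounded and $r(f^k)=k\,r(f)$ for $k\in\mathbb Z$. It is *Lipschitz* if $|r(\phi_H)-r(\phi_K)|\le C\|H-K\|_{C^0}$. It is *Calabi* if $r(\phi_H)=V\langle H\rangle$ whenever all the $H_t$ are supported in one Hamiltonianly displaceable open set.

Let $X_\lambda$ be $S^2\times S^2$ with factors of areas $1$ and $\lambda>1$. Let $Y_\mu$ be the blow-up of $\mathbb CP^2$ in which a line has area $1$ and the exceptional divisor has area $\mu\in(0,1)$.

**Theorem 1** (Ostrover [O2, Theorems 1.1–1.3]). *The group $G$ carries a Lipschitz homogeneous Calabi quasi-morphism in each of the following cases.*

*(a) The algebra $QH_{2n}(M)$ is a direct sum of fields, and the minimal Chern number divides $n$.*

*(b) $M=X_\lambda$ or $M=Y_\mu$. In this case the quasi-morphism restricts to a non-trivial homomorphism on $\pi_1\mathrm{Ham}(M)$.*

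Ostrover also assumes that $\omega$ is rational and that $\mu\ne1/3$. We need neither assumption.

### The known proof

The method is due to Entov and Polterovich [EP1]. They streamlined Ostrover's version in [EP2], removing the divisibility condition and recording McDuff's observation that one field summand suffices. Usher [U1, U2] removed rationality, and Fukaya–Oh–Ohta–Ono [FOOO] treated general closed manifolds and bulk deformations. These proofs share three steps.

1. Split off a field from quantum homology, with unit $e$.
2. Prove the duality formula $c(a,f)=-\inf\{c(b,f^{-1}):\Pi(a,b)\neq0\}$ for spectral invariants, where $\Pi$ is the constant term of the intersection pairing. This is [O2, §8], and in general it is the subject of [U2].
3. Bound $\nu(a)+\nu(a^{-1})$ on the field, where $\nu$ is the Novikov valuation. This uses extension of non-Archimedean absolute values and equivalence of norms, or else passage to an algebraically closed Novikov field.

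A chain of triangle inequalities then shows that $c(e,\cdot)$ is a quasi-morphism. For the statement about $\pi_1$, Ostrover computes the asymptotic valuations of powers of Seidel elements.

### What is new

We omit all three steps. Choose a homogeneous basis $a_j$ of $H_*(M;\mathbb Q)$, and let $a_j^\vee$ be the dual basis for the intersection pairing, so that $a_j^\vee\circ a_k=\delta_{jk}$. The *quantum Euler class* is
$$\Theta=\sum_j a_j*a_j^\vee\in QH_0(M).$$
Write $\sigma(f)=c([M],f)$ for the spectral invariant of the fundamental class.

**Theorem 2.**

*(i) If $\Theta$ is not nilpotent, there is a homogeneous quasi-morphism $\rho\le\sigma$ on $G$.*

*(ii) For every homogeneous quasi-morphism $\rho\le\sigma$, the map $r=-V\rho$ is Lipschitz and Calabi.*

*(iii) On $X_\lambda$ and $Y_\mu$, every such $\rho$ restricts to a non-trivial homomorphism on $\pi_1\mathrm{Ham}(M)$.*

Parts (i) and (ii) are proved in §3, and part (iii) in §5. In §4 we check that $\Theta$ is not nilpotent in cases (a) and (b). Together these prove Theorem 1.

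The contribution is the proof, not a larger class of manifolds. Its key step is Lemma 5, an elementary statement about arbitrary groups. The price is that $\rho$ is not given by a formula. Parts (ii) and (iii) do also apply to Ostrover's explicit quasi-morphism $\lim c(e,f^k)/k$, because $c(e,f^k)\le\nu(e)+k\sigma(f)$.

Several ideas are borrowed.

- The inequality in Lemma 3 is Entov's [E, Theorem 2.5.1], obtained there using K-area. We give a short algebraic proof.
- Producing quasi-morphisms by Hahn–Banach goes back to Bavard [B]; see also [Kaw]. Entov noted that Bavard's theorem gives non-zero quasi-morphisms for projective spaces and Grassmannians. That argument gives neither the Calabi nor the Lipschitz property. Here both come from the constraint $\rho\le\sigma$.
- Abrams [A] and Caviedes Castro [C] showed that the Euler class detects semi-simplicity and field summands. In [C] this serves to verify the hypothesis of the known construction. We use $\Theta$ directly.
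- Lemma 6 adapts arguments from [O1, EP1]. Section 5 uses the partition of unity argument of [BEP], the comparison with the barycenter from [BEP, EP3], and McDuff's probes [M2].

## 2. Standard Floer theory

We use the conventions of [O2]. Let $\Gamma=\pi_2(M)/(\ker\omega\cap\ker c_1)$. The Novikov ring $\Lambda=\bigoplus\Lambda_k$ is graded by $\deg q^A=2c_1(A)$. Its homogeneous elements are series $\sum_{A\in\Gamma}\lambda_Aq^A$ over $\mathbb Q$ having, for each $C$, finitely many terms with $\omega(A)>C$.

A non-zero homogeneous element has a unique leading term, so it is invertible. Hence linear algebra over $\Lambda$ works as over a field. In particular, graded modules are free and the Künneth formula holds.

Quantum homology $QH_*(M)=H_*(M;\mathbb Q)\otimes\Lambda$ is associative and graded commutative, with unit $[M]$. The product has degree $-2n$, and for $a,b\in H_*(M)$ the $q^0$-term of $a*b$ is the classical intersection product. Put $\nu(\sum a_Aq^A)=\max\{\omega(A):a_A\ne0\}$, and let $P$ be the class of a point.

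The Hamiltonian $(H\#K)_t=H_t+K_t\circ(\phi_H^t)^{-1}$ generates $\phi_H^t\phi_K^t$. As usual, we reparametrize time when periodicity is needed, and suppress generic almost complex structures.

For non-degenerate $H$, the Floer complex $CF(H)$ has a finite $\Lambda$-basis, obtained by choosing one capping for each contractible 1-periodic orbit. The action of a capped orbit is
$$\mathcal A_H([\gamma,u])=\int_0^1H_t(\gamma(t))\,dt-\int u^*\omega.$$
The *level* of a chain is the largest action occurring in it. The PSS isomorphism [PSS] identifies the homology of $CF(H)$ with $QH_*(M)$. The spectral invariant $c(a,H)$ is the infimum of the levels of cycles representing $a$.

We use four basic facts. They hold with no hypothesis on the quantum product, and all are also inputs to the known proof.

**(F1) Spectral invariants** [Oh, MS, U1]. For $a\neq0$, the number $c(a,H)$ is finite, and it is the action of a capped orbit. It extends continuously to degenerate $H$, with
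$$c(a,0)=\nu(a),\qquad c(a,H)-c(a,K)\le\int_0^1\max_M(H_t-K_t)\,dt .$$
The number $c(a,\phi_H):=c(a,H)-\langle H\rangle$ depends only on $a$ and $\phi_H\in G$. (The reference [U1] is needed only for irrational $\omega$.)

**(F2) Product** [PSS, S; Oh, §6.2]. Let $H,K$ be non-degenerate and $\varepsilon>0$. There is a non-degenerate $L$ with $\|L-H\#K\|_{C^0}<\varepsilon$ and a pair-of-pants chain map
$$CF(H)\otimes_\Lambda CF(K)\to CF(L)$$
that induces the quantum product. For capped orbits $x,y$, it sends $x\otimes y$ to a chain of level at most $\mathcal A_H(x)+\mathcal A_K(y)+\varepsilon$. In particular,
$$c(a*b,fg)\le c(a,f)+c(b,g).$$

**(F3) Conjugation** [Oh, §6.1]. A Hamiltonian diffeomorphism $\psi$ induces an action-preserving isomorphism $CF(H)\to CF(H\circ\psi^{-1})$, which is the identity on $QH_*(M)$.

**(F4) Time reversal** [PSS]. The Hamiltonian $\bar H_t=-H_{1-t}$ generates $\phi_H^{-1}$. Reversing orbits and Floer trajectories identifies $CF(\bar H)$ with the $\Lambda$-dual complex of $CF(H)$. The basis $x_i^\vee$ dual to a basis $x_i$ of capped orbits consists, up to sign, of the reversed capped orbits, and $\mathcal A_{\bar H}(x_i^\vee)=-\mathcal A_H(x_i)$. On unfiltered homology the resulting pairing is the intersection pairing, extended $\Lambda$-bilinearly.

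It follows that $\sigma$ is subadditive and conjugation invariant, that $\sigma(1)=0$, and that $\nu(a*b)\le\nu(a)+\nu(b)$.

## 3. Construction of the quasi-morphism

### Commutators

Write $[f,g]=fgf^{-1}g^{-1}$. We assume in Lemmas 3 and 4 that $\Theta$ is not nilpotent.

**Lemma 3.** *For all $f,g\in G$ we have $c(\Theta,[f,g])\le0$.*

*Proof.* By continuity we may assume that $f=\phi_H$, with $H$ non-degenerate. Under the isomorphism of complexes $CF(H)\otimes CF(\bar H)\cong\operatorname{End}_\Lambda CF(H)$ given by (F4), the identity map corresponds to
$$z=\sum_i x_i\otimes x_i^\vee .$$
The identity is a chain map, so $z$ is a cycle. It induces the identity on homology, so $[z]=\sum_j a_j\otimes a_j^\vee$. In each term of $z$ the two actions add up to zero.

Let $\psi\in\mathrm{Ham}(M)$ be the endpoint of $g$, and put $K=\bar H\circ\psi^{-1}$. Then $H\#K$ has mean zero and generates $[f,g]$. Apply (F3) to the second factor of $z$, and then apply the product (F2). The result is a cycle in $CF(L)$ of level at most $\varepsilon$ that represents $\Theta$. Hence $c(\Theta,[f,g])\le2\varepsilon$ for every $\varepsilon>0$. ∎

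**Lemma 4.** *There is $D\ge0$ such that $\sigma(w)\ge-Dk$ whenever $w$ is a product of $k$ commutators.*

*Proof.* The element $w^{-1}$ is also a product of $k$ commutators. By the triangle inequality and Lemma 3,
$$\nu(\Theta^k)\le\sigma(w)+c(\Theta^k,w^{-1})\le\sigma(w).$$
The descending graded ideals $\Theta^j*QH_*(M)$ stabilize, since the rank is finite. So $\Theta^j=\Theta^{j+1}*\xi$ for some $j$ and $\xi$. Iterating gives $\Theta^j=\Theta^j*\Theta^k*\xi^k$. Since $\Theta^j\ne0$, applying $\nu$ gives $0\le\nu(\Theta^k)+k\nu(\xi)$. Take $D=\max(\nu(\xi),0)$. ∎

### Hahn–Banach

**Lemma 5.** *Let $G$ be any group, and let $\sigma:G\to\mathbb R$ satisfy $\sigma(1)=0$ and $\sigma(fg)\le\sigma(f)+\sigma(g)$. Suppose there is $D\ge0$ such that $\sigma(w)\ge-Dk$ whenever $w$ is a product of $k$ commutators. Then there is a homogeneous quasi-morphism $\rho\le\sigma$.*

*Proof.* Let $Z$ be the free abelian group with basis $\{e_g:g\in G\}$. For $x\in Z$ put
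$$p(x)=\inf\Big\{\sigma(g_1^{\epsilon_1}\cdots g_m^{\epsilon_m})+Dm\ :\ x=\sum_{i=1}^m\epsilon_ie_{g_i},\ \ \epsilon_i=\pm1,\ \ m\ge0\Big\}.$$

In a non-empty word with $\sum\epsilon_ie_{g_i}=0$, the first letter $s$ is matched by a later letter $s^{-1}$. The identity $svs^{-1}w=[s,v]\,vw$ and induction show that the word is a product of $m/2$ commutators. Hence $p(0)=0$. Concatenating with a fixed word for $-x$ shows that $p(x)$ is finite. Concatenation also gives $p(x+y)\le p(x)+p(y)$.

By Hahn–Banach there is an additive map $\ell:Z\to\mathbb R$ with $\ell\le p$. (In detail, $\lim_{k\to\infty}p(kx)/k$ exists by subadditivity and lies between $-p(-x)$ and $p(x)$. It extends to a sublinear function on $Z\otimes\mathbb Q$, and the usual Hahn–Banach proof works over $\mathbb Q$.)

Put $\rho_0(g)=\ell(e_g)$. The words $g$, $\ f\cdot g\cdot(fg)^{-1}$ and $(fg)\cdot g^{-1}\cdot f^{-1}$ give
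$$\rho_0(g)\le\sigma(g)+D,\qquad|\rho_0(f)+\rho_0(g)-\rho_0(fg)|\le3D .$$
So $\rho_0$ is a quasi-morphism. Its homogenization $\rho(g)=\lim\rho_0(g^k)/k$ satisfies $\rho\le\sigma$, because $\sigma(g^k)\le k\sigma(g)$. ∎

Lemmas 4 and 5 prove Theorem 2(i).

### The Lipschitz and Calabi properties

**Lemma 6.** *Let $\rho\le\sigma$ be a homogeneous quasi-morphism on $\widetilde{\mathrm{Ham}}(M)$, and put $\zeta(H)=\rho(\phi_H)+\langle H\rangle$. Then:*

1. *$\zeta(H)-\zeta(K)\le\int_0^1\max_M(H_t-K_t)\,dt$.*
2. *$\zeta(H)=0$ if all the $H_t$ are supported in a displaceable open set $U$.*

*Proof.* (1) Put $f=\phi_H$ and $g=\phi_K$. The element $g^{-k}f^k$ is a product of $k$ conjugates of $g^{-1}f$. Therefore
$$k\rho(f)-k\rho(g)\le\rho(g^{-k}f^k)+C\le k\,\sigma(g^{-1}f)+C,$$
with $C$ independent of $k$. So $\rho(f)-\rho(g)\le\sigma(g^{-1}f)$. Now apply (F1) to the Hamiltonian $(H_t-K_t)\circ\phi_K^t$, which generates $g^{-1}f$.

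(2) By (1) and a cut-off, we may assume that all the $H_t$ are supported in one compact set $S\subset U$. Choose a non-degenerate $K$ whose time-one map displaces $S$, and put $g=\phi_K$.

Let $H'$ be any Hamiltonian supported in $S$, and let $s\in[0,1]$. The flow $\phi_K^t\phi_{sH'}^t$ has no 1-periodic orbit starting in $S$, and it agrees with $\phi^t_K$ on $M\setminus S$. So $K\#sH'$ is non-degenerate, with the same orbits and actions as $K$.

The continuous function $s\mapsto c([M],K\#sH')$ thus takes values in a countable set, and is constant. This says that $\sigma(g\phi_{H'})+\langle H'\rangle=\sigma(g)$. Hence
$$\zeta(H')\le\sigma(\phi_{H'})+\langle H'\rangle\le\sigma(g^{-1})+\sigma(g).$$
For $k\in\mathbb Z$, take $H'$ to generate the path $(\phi_H^t)^k$. Then $\langle H'\rangle=k\langle H\rangle$, so $\zeta(H')=k\zeta(H)$. This is bounded above for all $k\in\mathbb Z$, so $\zeta(H)=0$. ∎

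For $r=-V\rho$, part (1) gives $|r(\phi_H)-r(\phi_K)|\le2V\|H-K\|_{C^0}$, and part (2) is the Calabi property. This proves Theorem 2(ii).

## 4. The Euler class in Ostrover's cases

**Case (a).** Choose $A\in\Gamma$ with $c_1(A)=n$. Then $q^AQH_0(M)=QH_{2n}(M)$ is a direct sum of fields, so $QH_0(M)$ contains no non-zero nilpotent. It suffices to show that $\Theta\ne0$.

Suppose $0\ne a\in H_*(M)$ has odd degree, and choose $b$ of complementary degree with $a\circ b=1$. Then $a*b\in QH_0(M)$ has $q^0$-term $P$, so it is non-zero. Its square vanishes because $a*a=0$, a contradiction.

So $M$ has no odd rational homology, and the $q^0$-term of $\Theta$ is $(\dim H_*(M))\,P\ne0$.

**The manifold $X_\lambda$.** Let $A,B$ be the classes of the two factors. The standard relations [MS] are $A*B=P$, $A*A=q^{-B}$ and $B*B=q^{-A}$. Hence $\Theta=4P$ and $\Theta^2=16q^{-A-B}$, so $\Theta$ is invertible.

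**The manifold $Y_\mu$.** Let $E$ be the exceptional class and $F$ the fiber class, so that $E+F$ is the class of a line. We use three standard relations [M1]:
$$F*F=Eq^{-E},\qquad E*F=P-Eq^{-E},\qquad P*F=q^{-E-F}.$$
The basis dual to $E,F$ is $F,E+F$. So
$$\Theta=2P+2E*F+F*F=4P-Eq^{-E}.$$
Put $u=Fq^E$. The relations give $u^2=Eq^E$ and $u^3+u^2=Pq^{2E}$, and then
$$u^4+u^3=q^{2E-F},\qquad q^{2E}\Theta=u^2(4u+3).$$
The first equation shows that $u$ is invertible. The polynomial $4u+3$ divides
$$u^4+u^3+\tfrac{27}{256}=q^{2E-F}+\tfrac{27}{256},$$
which is a non-zero element of the field $\Lambda_0$. So $\Theta$ is invertible.

This proves all the existence statements in Theorem 1.

## 5. The fundamental group

We prove Theorem 2(iii). A homogeneous quasi-morphism is additive on commuting elements, so $\rho$ is a homomorphism on the abelian group $\pi_1\mathrm{Ham}(M)$. It remains to find a loop on which it is non-zero.

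Both manifolds have Hirzebruch toric structures [Kar], with moment map $\Phi$ onto the trapezoid
$$\Delta=\{(x,y):\ 0\le y\le h,\ \ 0\le x\le k(b+y)\}.$$
Here $(k,b,h)=(2,\frac{\lambda-1}2,1)$ for $X_\lambda$, and $(k,b,h)=(1,\mu,1-\mu)$ for $Y_\mu$.

The Hamiltonian $H=y\circ\Phi$ generates a loop. Its mean is the height of the barycenter of $\Delta$:
$$\langle H\rangle=\frac{h(3b+2h)}{6b+3h}=\frac h2+\frac{h^2}{12b+6h}=\frac{2h-b}3+\frac{2b^2}{6b+3h}.$$
Therefore
$$\langle H\rangle>y_*:=\max\Big(\frac h2,\ \frac{2h-b}3\Big).$$

**Every fiber of $\Phi$ above height $y_*$ is displaceable.** Fibers over $\partial\Delta$ are points or circles. A circle fiber lies in a symplectic sphere, and is displaced by a Hamiltonian vector field normal to that sphere along the circle.

For interior points we use McDuff's probe lemma [M2, Lemma 2.4]. Consider a segment that crosses $\Delta$ from an interior point of an edge, in an integral direction pairing to $1$ with the primitive inward normal of that edge. The lemma says that fibers over points less than halfway along the segment are displaceable. (Its proof reduces to displacing a circle that encloses less than half the area of a disc.)

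Let $(x,y)$ be an interior point with $y>y_*$. If $x\ne k(b+y)/2$, use the horizontal segment starting from the nearer side. If $x=k(b+y)/2$, use the vertical segment starting from the top edge. It ends at height $y_0=\max(0,(y-b)/2)$, and the condition $y>(h+y_0)/2$ is exactly $y>y_*$.

**Conclusion.** Fix $\varepsilon>0$. By compactness there are finitely many smooth functions $\beta_j\ge0$ on $\Delta$ such that each $\beta_j\circ\Phi$ is supported in a displaceable open set and
$$y\le y_*+\varepsilon+\sum_j\beta_j\quad\text{on }\Delta .$$
Functions of $\Phi$ have commuting flows, so $\zeta$ is additive on them. Lemma 6 gives
$$\zeta(H)\le y_*+\varepsilon+\sum_j\zeta(\beta_j\circ\Phi)=y_*+\varepsilon .$$
Letting $\varepsilon\to0$, we obtain $\rho(\phi_H)\le y_*-\langle H\rangle<0$. This completes the proofs of Theorems 2 and 1. ∎

## References

[A] L. Abrams, *The quantum Euler class and the quantum cohomology of the Grassmannians*, Israel J. Math. 117 (2000).

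[B] C. Bavard, *Longueur stable des commutateurs*, Enseign. Math. 37 (1991).

[BEP] P. Biran, M. Entov, L. Polterovich, *Calabi quasimorphisms for the symplectic ball*, Commun. Contemp. Math. 6 (2004).

[C] A. Caviedes Castro, *Calabi quasimorphisms for monotone coadjoint orbits*, arXiv:1507.06511.

[E] M. Entov, *Commutator length of symplectomorphisms*, Comment. Math. Helv. 79 (2004).

[EP1] M. Entov, L. Polterovich, *Calabi quasimorphism and quantum homology*, Int. Math. Res. Not. (2003).

[EP2] M. Entov, L. Polterovich, *Symplectic quasi-states and semi-simplicity of quantum homology*, in Toric Topology, Contemp. Math. 460 (2008).

[EP3] M. Entov, L. Polterovich, *Rigid subsets of symplectic manifolds*, Compos. Math. 145 (2009).

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory*, Mem. Amer. Math. Soc. 260 (2019).

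[Kar] Y. Karshon, *Maximal tori in the symplectomorphism groups of Hirzebruch surfaces*, Math. Res. Lett. 10 (2003).

[Kaw] M. Kawasaki, *Bavard's duality theorem on conjugation-invariant norms*, Pacific J. Math. 288 (2017).

[M1] D. McDuff, *Geometric variants of the Hofer norm*, J. Symplectic Geom. 1 (2002).

[M2] D. McDuff, *Displacing Lagrangian toric fibers via probes*, Proc. Sympos. Pure Math. 82 (2011); arXiv:0904.1686.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, AMS Colloquium Publications 52.

[Oh] Y.-G. Oh, *Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds*, in The Breadth of Symplectic and Poisson Geometry, Progr. Math. 232 (2005).

[O1] Y. Ostrover, *A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds*, Commun. Contemp. Math. 5 (2003).

[O2] Y. Ostrover, *Calabi quasi-morphisms for some non-monotone symplectic manifolds*, Algebr. Geom. Topol. 6 (2006), 405–434.

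[PSS] S. Piunikhin, D. Salamon, M. Schwarz, *Symplectic Floer–Donaldson theory and quantum cohomology*, in Contact and Symplectic Geometry, Cambridge Univ. Press (1996).

[S] M. Schwarz, *On the action spectrum for closed symplectically aspherical manifolds*, Pacific J. Math. 193 (2000).

[U1] M. Usher, *Spectral numbers in Floer theories*, Compos. Math. 144 (2008).

[U2] M. Usher, *Duality in filtered Floer–Novikov complexes*, J. Topol. Anal. 2 (2010).
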